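\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}
\newtheorem{ex}[tw]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mob}{M\"{o}bius strip}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Multitwists on nonorientable surfaces]{Multitwists and intersection
numbers on nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stukow computed the geometric intersection number $I(t_a^n(b),b)$ for two--sided circles
$a,b$ on a nonorientable surface. We give an exact formula for $I(T(b),c)$, where $T$ is
an arbitrary multitwist and $b,c$ are arbitrary generic circles, one--sided or two--sided.
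From it we obtain the least possible value of $I(t_a^n(b),b)$ for each value of $I(a,b)$,
and a sharp nonorientable version of the classical inequality for $I(t_a^n(b),c)$. We also
show that Thurston's construction of pseudo--Anosov maps from two filling circles fails on
nonorientable surfaces, but holds for the squares of the twists if $I(a,b)\geq 3$. If
$I(a,b)\geq 9$, it can fail only because of a circle which meets each of $a$ and $b$ at
most twice.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact connected surface with a finite, possibly empty, set $\Sigma$ of
punctures, such that $\chi(N\setminus\Sigma)<0$. Our main interest is in nonorientable
surfaces, but $N$ is allowed to be orientable. We write $I(\cdot,\cdot)$ for the geometric
intersection number and $t_a$ for a Dehn twist about a two--sided circle $a$. A
\emph{multitwist} is a product
\[T=t_{a_1}^{n_1}\cdots t_{a_r}^{n_r},\qquad n_i\in\zz,\]
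where $a_1,\dots,a_r$ are disjoint, pairwise nonisotopic two--sided circles. All circles
are assumed to be generic in the sense of Section \ref{sec:pre}.

\subsection{Background}
On an orientable surface the action of a twist on circles is controlled by the formula
$I(t_a^n(b),b)=|n|I(a,b)^2$ and by the more general inequality
\begin{equation}\label{eq:FLP}
\bigl|I(t_a^n(b),c)-|n|I(a,b)I(a,c)\bigr|\leq I(b,c)
\end{equation}
(cf \cite{FLP} and Proposition 3.4 of \cite{FM}). Both are false on nonorientable
surfaces. Stukow found the correct form of the first one (Theorem 3.3 of \cite{St1}): if
$a,b$ are two--sided and $n\neq0$, then
\begin{equation}\label{eq:Stukow}
I(t_a^n(b),b)=|n|I(a,b)^2-\sum_j k_j^2,
\end{equation}
where the $k_j$ are the sizes of the families of parallel one--sided arcs into which $a$
cuts $b$. He also bounded the correction term by $(I(a,b)-1)^2+1$ (Proposition 3.14 of
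\cite{St1}, see also Theorem 11 of \cite{Paris}).

For two different circles $b,c$, the best general substitute for \eqref{eq:FLP} that we
know of is Ivanov's inequality (Lemma 4.2 of \cite{Iv}), carried over to nonorientable
surfaces by Erlandsson, Gendulphe, Pasquinelli and Souto (Lemma 2.2 of \cite{EGPS}):
\begin{equation}\label{eq:Ivanov}
I(T(b),c)+I(b,c)\geq\sum_i(|n_i|-2)I(a_i,b)I(a_i,c).
\end{equation}
It says nothing about twists and their squares. Accordingly, Stukow's proof that
$t_a,t_b$ generate a free group if $I(a,b)\geq2$ needs a long direct study of reductions
of intersection points \cite{St2}. On orientable surfaces, a formula for $I(T(b),b)$ is
stated by De Pool \cite{dP}; we compare it with ours in Example \ref{ex:torus}.

\subsection{Main results}
To circles $b,c$ meeting $a_1\cup\dots\cup a_r$ we attach an integer $J(b,c)$ and a finite
graph, whose components are paths and cycles. Its edges have signs, and its vertices $v$
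have weights $w(v)\in\frac12\zz$. None of this depends on the exponents $n_i$. Each vertex
belongs to one of the circles $a_i$, and we put $u(v)=w(v)+n_i$. Our main result (Theorem
\ref{tw:main}) is the formula
\[I(T(b),c)=J(b,c)+\sum_v|u(v)|-\var(u),\]
where $\var(u)$ is the number of sign changes of $u$ along the graph. There is no
restriction on the exponents or on the sidedness of $b$ and $c$. If $T(b)$ and $c$ happen
to be the same one--sided circle, one has to add $1$ to the right--hand side.

The formula shows that \eqref{eq:Stukow} remains true for one--sided $b$, and it gives the
additional term which is needed for multitwists (Theorem \ref{tw:self}). It also leads to
two optimal estimates. First, if $m=I(a,b)\geq1$ and $n\neq0$, then
\[I(t_a^n(b),b)\geq|n|m^2-\left\lceil\frac{(m-1)^2}{2}\right\rceil-\delta,\]
where $\delta\in\{0,1\}$ is determined by the parity of $m$ and the sidedness of $b$.
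Equality occurs for every $m$ and $n$ (Theorem \ref{tw:bound}). Thus the true maximum of
the correction term is about half of the bound in \cite{St1}. Second,
\[I(t_a^n(b),c)+I(b,c)\geq(|n|-1)I(a,b)I(a,c),\]
unless both $b$ and $c$ are one--sided and meet $a$ once. Again equality occurs for every
$n\neq0$ (Theorem \ref{tw:ineq}).

In Section \ref{sec:pA} we apply these results to products of twists about a filling pair
$a,b$ with $I(a,b)\geq3$. On an orientable surface, each such product which is not
conjugate to a power of $t_a$ or $t_b$ is pseudo--Anosov \cite{Th}. On a nonorientable
surface we show that $t_a^{-1}t_b$ can be reducible with $I(a,b)$ arbitrarily large, that
Thurston's conclusion is true in $\langle t_a^2,t_b^2\rangle$, and that for $I(a,b)\geq9$
every reducing circle meets each of $a,b$ at most twice (Theorem \ref{tw:pA}).

Instead of removing bigons as in \cite{St1}, we count crossing pairs of lifts to the
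hyperbolic plane. This way of computing intersection numbers is classical (cf \cite{CL}),
and our weights are a refinement of the usual relative twisting numbers (cf \cite{MM}).
The idea that parallel one--sided arcs are responsible for the correction term is due to
Stukow. Our proofs do not use \eqref{eq:Stukow}.

\section{Preliminaries}\label{sec:pre}
A \emph{circle} is an unoriented simple closed curve in the interior of
$N\setminus\Sigma$. It is \emph{generic} if it is not isotopic to a boundary component,
and bounds neither a disk with at most one puncture nor a \Mob\ without punctures. (Circles
isotopic to the boundary are allowed in \cite{St1}, but they have no effect on
intersection numbers.) We write $\simeq$ for isotopy. The number $I(b,c)$ is the least
number of common points of transverse circles isotopic to $b$ and $c$. So $I(b,b)$ equals
$0$ for two--sided $b$ and $1$ for one--sided $b$. Transverse generic circles realise this
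minimum if and only if they do not form a bigon \cite{Ep}.

Identify the interior of $N\setminus\Sigma$ with a complete hyperbolic surface $\hh/\pi$
of finite area, and fix an orientation of $\hh$. We use the following standard facts. Every
generic circle is isotopic to a unique simple closed geodesic, and distinct simple closed
geodesics intersect minimally. The stabiliser in $\pi$ of a lift of a closed geodesic is
infinite cyclic. Two different lifts of closed geodesics have no common end point, and
only the identity of $\pi$ preserves each of them. In definitions and proofs we take
circles to be geodesics.

Let $A=a_1\cup\dots\cup a_r$ be a union of disjoint two--sided circles, and let $S_i$ be a
thin oriented annulus around $a_i$. The lifts of the $a_i$ to $\hh$ will be called
\emph{lines}, and the components of their complement \emph{rooms}. For a line $\ell$ over
$a_i$, put $\eta(\ell)=1$ if the orientation lifted from $S_i$ agrees with that of $\hh$,
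and $\eta(\ell)=-1$ otherwise. If $\ell$ is oriented, then it has a left and a right side,
and we denote by $g_\ell$ the generator of its stabiliser which translates it forwards. We
normalise the twist $t_{a_i}$ as follows: away from the lifted annuli, it has a lift equal
to the identity in the room on the left of $\ell$ and to $g_\ell^{\eta(\ell)}$ in the room
on the right. Reversing the orientation of $S_i$ inverts $t_{a_i}$.

We say that a circle $b$ \emph{meets} $A$ if $I(a_i,b)>0$ for some $i$. In this case $A$
cuts $b$ into arcs, called \emph{segments}. The sign $\eps(p)$ of a segment $p$ is
$\eta(\ell)\eta(\ell')$, where $\ell,\ell'$ are the lines joined by a lift of $p$. The
product of the signs of all segments of $b$ is $1$ if and only if $b$ is two--sided. For
$r=1$, the segments of sign $-1$ are the \emph{one--sided} segments of \cite{St1}: together
with an arc of $A$ they form one--sided circles. The others are \emph{two--sided}.

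Segments $p,q$, of the same circle or of different circles, are \emph{parallel} if they
have lifts joining the same two lines. A nontrivial element of $\pi$ cannot preserve an
unordered pair of lines, since it would fix the midpoint of their common perpendicular.
Hence such a pair of lifts is unique up to $\pi$, and it matches the ends of $p$ with the
ends of $q$. Parallel segments have the same sign. A \emph{family} is a parallelism class
of segments of one circle $b$. As $b$ is simple, the lifts of $b$ which cross two given
lines are consecutive along both of them. So the members of a family lie side by side in a
band, and neighbouring ones cobound a rectangle. In particular, for $r=1$ the families of
one--sided segments are the components of the graph $\Gamma(a,b)$ of \cite{St1}.

\section{Action of a multitwist on a circle}
If $b$ or $c$ does not meet $A$, then $I(T(b),c)=I(b,c)$. So throughout this section $b$
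and $c$ are circles which meet $A$. We allow $b=c$. The letters $\beta$ and $\gamma$ always
denote lifts of $b$ and $c$ respectively.

\subsection{Definitions}
A line crossed by both $\beta$ and $\gamma$ is a \emph{common line} of the pair
$(\beta,\gamma)$. Common lines are consecutive along $\beta$ and along $\gamma$. If
$\beta\neq\gamma$, there are finitely many of them, because otherwise $\beta$ and $\gamma$
would share an end point.

Let $J(b,c)$ be the number of $\pi$--orbits of pairs $(\beta,\gamma)$ which cross and have
no common line. Equivalently, $J(b,c)$ counts the orbits of pairs of lifted segments of $b$
and $c$ which lie in one room, and whose four end lines are distinct and alternate around
it. It therefore depends only on the parallelism classes of the segments. Note that
$J(b,b)=0$.

The graph $G(b,c)$ has the set of vertices $V=V_1\sqcup\dots\sqcup V_r$, where
\[V_i=(b\cap a_i)\times(c\cap a_i).\]
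It has one edge for each ordered pair $(p,q)$ of parallel segments, $p$ of $b$ and $q$ of
$c$. This edge joins the two vertices formed by the matching ends of $p$ and $q$, and its
sign is $\eps(p)$. Loops and double edges may occur. At most one edge leaves a vertex on
each side of $a_i$, so all degrees are at most $2$.

Let $\ell$ be an oriented common line of $(\beta,\gamma)$, let $g=g_\ell$, and let
$s\in\{L,R\}$ be a side of $\ell$. The interval of $\partial\hh$ on the side $s$ is ordered
from the initial to the terminal point of $\ell$, and $g$ acts on it as a translation. This
linearly orders the lines, other than $\ell$, which bound the room on the side $s$ of
$\ell$. Let $e_s(\beta)$ and $e_s(\gamma)$ be those of them through which $\beta$ and
$\gamma$ leave this room. Define $h_s=h_s(\beta,\gamma,\ell)$ by
\[h_s=\begin{cases}
j&\text{if } e_s(\beta)=g^je_s(\gamma),\\
j+\frac12&\text{if } g^je_s(\gamma)<e_s(\beta)<g^{j+1}e_s(\gamma),
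\end{cases}\qquad j\in\zz.\]
The points $\beta\cap\ell$ and $\gamma\cap\ell$ project to a vertex $v$, and we define its
\emph{weight} to be
\[w(v)=\eta(\ell)(h_R-h_L).\]
This depends only on $v$. Indeed, reversing $\ell$ replaces $(h_L,h_R)$ by $(-h_R,-h_L)$.
Replacing $\gamma$ by $g^j\gamma$ subtracts $j$ from both numbers. An orientation reversing
element of $\pi$ interchanges $L$ and $R$, but also changes the sign of $\eta$.

An edge leaves $v$ on the side $s$ if and only if $h_s\in\zz$. Hence
\begin{equation}\label{eq:deg}
w(v)\in\tfrac12+\zz\ \text{ if }\deg v=1,\qquad w(v)\in\zz\ \text{ otherwise}.
\end{equation}
Informally, $w(v)$ is the signed number of crossings in $S_i$ between an arc of $b$ and an
arc of $c$, where a pair of ends which continue along parallel segments counts as half a
crossing. All these data depend only on the lines crossed by the lifts, so they can be read
off from any representatives of $b$ and $c$ which intersect $A$ minimally.

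Let $u\colon V\to\rr$. A \emph{run} of $u$ is a path $v_0,e_1,v_1,\dots,e_k,v_k$ with
$k\geq1$ distinct edges, considered up to reversal, such that $u$ is nonzero at $v_0,v_k$
and zero at $v_1,\dots,v_{k-1}$. We allow $v_0=v_k$. Each edge lies on at most one run. A
run is a \emph{sign change} if
\[u(v_0)u(v_k)\eps(e_1)\cdots\eps(e_k)<0,\]
and $\var(u)$ denotes the number of sign changes. For $\theta\colon V\to\{\pm1\}$,
$\var(\theta)$ is simply the number of edges $e=vv'$ with
$\theta(v)\theta(v')\eps(e)=-1$.

\begin{tw}\label{tw:main}
Let $T=t_{a_1}^{n_1}\cdots t_{a_r}^{n_r}$ with $n_i\in\zz$, and put $u(v)=w(v)+n_i$ for
$v\in V_i$. Unless $T(b)$ and $c$ are isotopic one--sided circles, we have
\begin{align}
I(T(b),c)&=J(b,c)+\sum_{v\in V}|u(v)|-\var(u)\label{eq:main}\\
&=J(b,c)+\max_{\theta\colon V\to\{\pm1\}}
\Bigl(\sum_{v\in V}\theta(v)u(v)-\var(\theta)\Bigr).\label{eq:max}
\end{align}
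In the excluded case the three expressions are equal to $1$, $0$ and $-1$ respectively.
\end{tw}

The first of the two lemmas below reduces the theorem to the case $T=1$. The second
explains the geometric meaning of runs.

\subsection{Pairs of lifts}
\begin{lem}\label{lem:twist}
We have $J(T(b),c)=J(b,c)$. Moreover, there is a sign preserving isomorphism of $G(b,c)$
onto $G(T(b),c)$, under which the weights of the second graph are given by $u$.
\end{lem}
\begin{proof}
Represent $T$ by a homeomorphism which is supported in $\bigcup S_i$ and preserves each
$a_i$. Any lift $\widetilde T$ permutes the lines, so $\widetilde T(\beta)$ crosses each
line at most once. It therefore crosses the same lines, in the same order, as the geodesic
with the same end points. This identifies the segments of $b$, and the points of $b\cap A$,
with those of the geodesic isotopic to $T(b)$.

For each room there is a lift $\widetilde T$ which preserves all lines bounding it. Hence
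corresponding segments are parallel, with corresponding ends matched. This gives the
equality of the numbers $J$ and the isomorphism of graphs. Finally, let $\ell$ be an
oriented line over $a_i$ crossed by $\beta$, and choose $\widetilde T$ in this way for the
room on the left of $\ell$. Then
\[e_L(\widetilde T\beta)=e_L(\beta),\qquad
e_R(\widetilde T\beta)=g_\ell^{\eta(\ell)n_i}e_R(\beta).\]
So $h_L$ is unchanged, $h_R$ increases by $\eta(\ell)n_i$, and the weight increases by
$n_i$.
\end{proof}

Suppose that $\beta\neq\gamma$ have common lines $\ell_0,\dots,\ell_k$, where $k\geq0$.
List them in order along $\beta$, and orient them so that $\beta$ passes from left to
right. Then
\begin{equation}\label{eq:chain}
h_L(\ell_0)\neq0,\qquad h_R(\ell_{j-1})=h_L(\ell_j)=0\quad(1\leq j\leq k),\qquad
h_R(\ell_k)\neq0.
\end{equation}
The sign of $h_L(\ell_0)$ gives the order of the end points of $\beta$ and $\gamma$ on the
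left of $\ell_0$. The sign of $h_R(\ell_k)$ gives the order of their end points on the
right of $\ell_k$, where the orders induced by $\ell_0$ and $\ell_k$ agree. The geodesics
cross exactly when their ends come in opposite orders on the two sides. Thus
\begin{equation}\label{eq:cross}
\beta\text{ crosses }\gamma\quad\Longleftrightarrow\quad h_L(\ell_0)h_R(\ell_k)<0.
\end{equation}

\begin{lem}\label{lem:runs}
The runs of $w$ correspond bijectively to the $\pi$--orbits of pairs $\beta\neq\gamma$ with
at least two common lines. A run is a sign change if and only if $\beta$ and $\gamma$ are
disjoint. If $b\neq c$, then every edge lies on a run. If $b=c$, then the only edges which
do not are the edges $(p,p)$, and they form a cycle on which $w=0$.
\end{lem}
\begin{proof}
Let $\beta\neq\gamma$ have common lines $\ell_0,\dots,\ell_k$ as above, with $k\geq1$.
These lines give vertices $v_0,\dots,v_k$, and the segments between them give edges
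$e_1,\dots,e_k$. The edges are distinct because the pair $(\beta,\gamma)$ has trivial
stabiliser. By \eqref{eq:chain},
\[w(v_0)=-\eta(\ell_0)h_L(\ell_0)\neq0,\qquad w(v_k)=\eta(\ell_k)h_R(\ell_k)\neq0,\]
and the other weights vanish. So we obtain a run. Since
$\eps(e_1)\cdots\eps(e_k)=\eta(\ell_0)\eta(\ell_k)$, we have
\[w(v_0)w(v_k)\eps(e_1)\cdots\eps(e_k)=-h_L(\ell_0)h_R(\ell_k).\]
By \eqref{eq:cross}, the run is a sign change exactly when $\beta\cap\gamma=\emptyset$.

Conversely, an edge lifts to a pair of segments joining the same two lines, uniquely up to
$\pi$. Hence it comes from exactly one orbit of pairs $(\beta,\gamma)$. If
$\beta\neq\gamma$, the edge lies on the run just constructed. If $\beta=\gamma$, then $b=c$
and the edge is of the form $(p,p)$. Such edges form a cycle through the vertices $(x,x)$,
all of which have weight $0$.
\end{proof}

\subsection{Proof of Theorem \ref{tw:main}}
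By Lemma \ref{lem:twist} we may assume that $T=1$ and $u=w$. Let $C$ be the number of
$\pi$--orbits of crossing pairs $(\beta,\gamma)$. If $b\neq c$ then $C=I(b,c)$, and if
$b=c$ then $C=0$. So for the assertions about \eqref{eq:main} we have to show that its
right--hand side equals $C$.

\subsubsection*{Counting crossings}
To a triple $(\beta,\gamma,\ell)$, where $\ell$ is a common line, assign the \emph{charge}
\[\tfrac12\,|\sgn h_R-\sgn h_L|,\qquad\text{where }\sgn0=0.\]
It is $\pi$--invariant and independent of the orientation of $\ell$. We add up the charges
of all orbits of triples in two ways.

Fix a vertex $v$ and a triple $(\beta,\gamma,\ell)$ over it. Each orbit of triples over $v$
contains exactly one triple $(\beta,g_\ell^j\gamma,\ell)$, $j\in\zz$. The total charge over
$v$ is therefore
\[\sum_{j\in\zz}\tfrac12\,|\sgn(h_R-j)-\sgn(h_L-j)|=|h_R-h_L|=|w(v)|.\]
The first equality holds because $h_L,h_R\in\frac12\zz$: if they are different, then an
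integer strictly between them contributes $1$, and an integer equal to one of them
contributes $\frac12$.

Now fix a pair $(\beta,\gamma)$. If $\beta=\gamma$, all its charges vanish. Otherwise its
stabiliser is trivial, so its common lines give distinct orbits of triples. If there is
exactly one common line, then by \eqref{eq:cross} the charge is $1$ for a crossing pair and
$0$ for a disjoint pair. If there are at least two, then by \eqref{eq:chain} the first and
the last have charge $\frac12$ and the others have charge $0$. The total is then $1$,
whether or not the pair crosses.

Consequently $\sum|w(v)|$ is the number of orbits of crossing pairs with a common line,
plus the number of orbits of disjoint pairs with at least two common lines. The first
number is $C-J(b,c)$. By Lemma \ref{lem:runs}, the second is $\var(w)$. This proves
\eqref{eq:main}.

\subsubsection*{The maximum}
Suppose that $\theta(v)w(v)<0$ for some $v$. Changing $\theta(v)$ increases
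$\sum\theta w$ by $2|w(v)|$, which is at least $\deg v$ by \eqref{eq:deg}, and it increases
$\var(\theta)$ by at most $\deg v$. Hence the maximum in \eqref{eq:max} is attained among
those $\theta$ which agree with $\sgn w$ wherever $w\neq0$. For them
$\sum\theta w=\sum|w|$, and it remains to minimise $\var(\theta)$.

A run contributes an odd number to $\var(\theta)$ if it is a sign change of $w$, and an
even number otherwise. Choosing $\theta$ suitably at its inner vertices, we can make this
number $1$ or $0$ respectively, independently for each run. By Lemma \ref{lem:runs}, the
runs cover all edges except, when $b=c$, one cycle on which $w=0$. The least contribution
of that cycle is $0$ if the product of its signs is $1$, that is, if $b$ is two--sided. It
is $1$ if $b$ is one--sided. This completes the proof.\qed

\subsection{Further remarks}
\begin{uw}
With the convention that a one--sided circle has intersection number $-1$ with itself,
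\eqref{eq:max} has no exceptions. It shows that $(n_1,\dots,n_r)\mapsto I(T(b),c)$ is then
the restriction of a convex piecewise linear function on $\rr^r$. On orientable surfaces,
convexity in the exponent of a positive multitwist follows from Theorem 2 of Luo
\cite{Luo}.
\end{uw}

Assume that all $n_i$ are nonzero. Call a segment $p$ joining $a_i$ to $a_j$
\emph{discordant} if $\eps(p)n_in_j<0$. For $r=1$ this means that $p$ is one--sided. On an
oriented surface, with all annuli oriented accordingly, it means that $n_i$ and $n_j$ have
opposite signs.

\begin{wn}\label{wn:ineq}
Let $E$ be the number of pairs $(p,q)$ of parallel discordant segments, $p$ of $b$ and $q$
of $c$. Then
\[I(T(b),c)+I(b,c)\geq\sum_i|n_i|I(a_i,b)I(a_i,c)-2E.\]
\end{wn}
\begin{proof}
Let $\theta=\sgn n_i$ on $V_i$, so that $\var(\theta)=\var(-\theta)=E$. By Theorem
\ref{tw:main}, including its exceptional case,
\[I(T(b),c)\geq\sum_v\theta(v)w(v)+\sum_i|n_i||V_i|-E,\qquad
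I(b,c)\geq-\sum_v\theta(v)w(v)-E.\]
Now add these inequalities.
\end{proof}
The corollary is trivially true, with $E=0$, if $b$ or $c$ does not meet $A$. Since a graph
with degrees at most $2$ has no more edges than vertices, it contains \eqref{eq:Ivanov}.

\section{Intersection of a circle with its image}
\subsection{Families of one--sided segments}
In this subsection $A=a$ is a single circle and $m=I(a,b)\geq1$. Identify $a$ with
$\rr/m\zz$ so that $a\cap b$ is the set of integer points. Let $F$ be a family of $k$
one--sided segments of $b$, oriented coherently. The ends of the band spanned by $F$ are
arcs $U,U'$ of $a$, each of length $k-1$, and the segments determine an isometry
$\varphi\colon U\to U'$. Because they are one--sided, there are two possibilities:
\begin{itemize}
\item both ends of the band are on the same side of $a$, and $\varphi(x)=x+s$ is a
\emph{translation};
\item the ends are on opposite sides of $a$, and $\varphi(x)=s-x$ is a \emph{reflection};
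here $s$ is the sum of the midpoints of $U$ and $U'$.
\end{itemize}
For two--sided $b$, the last statement of the following lemma is essentially Lemma 3.8 of
\cite{St1}.

\begin{lem}\label{lem:one}
If $m\geq2$, then $U\cap U'=\emptyset$. In particular $k\leq m/2$, and two consecutive
segments of $b$ cannot both belong to $F$.
\end{lem}
\begin{proof}
For a translation this is clear, since only one segment ends at a given point on a given
side of $a$. Let $\varphi$ be a reflection, and suppose that $U\cap U'$ contains an integer
point $x$. Then it also contains $s-x$. The segments of $F$ starting at $x$ and $s-x$ close
up, so they make up the whole of $b$. Since $m\geq2$, we get $m=k=2$ and $s$ is odd. Then
$\varphi$ preserves each of the two arcs of $a\setminus b$, so $U=U'$. The band thus closes
up to a \Mob\ bounded by $b$, which is impossible as $b$ is generic.
\end{proof}

\begin{lem}\label{lem:two}
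Let $m\geq3$, and let $F_1,F_2$ be different families of one--sided segments of $b$, of
sizes $k_1,k_2$. Then $k_1+k_2\leq m-1$. If equality holds, $m\geq5$ and $b$ is two--sided,
then at most two segments of $a$ with respect to $b$ are one--sided.
\end{lem}
\begin{proof}
Put $d=m-k_1-k_2$. Suppose that either $d=0$, or $d=1$ and $m\geq5$. By Lemma
\ref{lem:one}, $k_j\geq m/2-d>d$ for $j=1,2$. If both ends of $F_1$ are on one side of $a$,
then only $m-2k_1=k_2+d-k_1<k_2$ ends of segments remain on that side, so both ends of
$F_2$ are on the other side. The same holds with $F_1,F_2$ interchanged. Hence the maps
$\varphi_1,\varphi_2$ are both translations or both reflections.

We claim that following a segment of one family and then a segment of the other, in any
directions, moves a point of $a$ by at most $d$. For translations, $U_j\cap U_j'=\emptyset$
allows us to take $k_j\leq s_j\leq m-k_j$. So modulo $m$, each of $\pm s_j$ differs from
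$m/2$ by at most $m/2-k_j$, and the claim follows. For reflections, orient both families so
that they start on the same side of $a$. Then $U_1,U_2$ are disjoint, so the difference of
their midpoints is within $d/2$ of $m/2$. The same is true of $U_1',U_2'$. Hence modulo
$m$, $s_1-s_2$ is within $d$ of $0$, and the claim follows again.

Number the points of $a\cap b$ as $P_1,\dots,P_m$ along $b$, in such a way that the
segments $P_1P_2,\dots,P_{m-1}P_m$ belong to $F_1\cup F_2$. By Lemma \ref{lem:one} they
belong alternately to $F_1$ and $F_2$. Thus for $1\leq i\leq m-2$, the distinct points
$P_i,P_{i+2}$ are at distance at most $d$ on $a$. Therefore $d=1$, and these points are the
ends of a segment of $a$. This segment forms a two--sided circle with the two one--sided
segments $P_iP_{i+1}$ and $P_{i+1}P_{i+2}$ of $b$. If $b$ is two--sided, we have found
$m-2$ two--sided segments of $a$.
\end{proof}

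\subsection{The formula for $I(T(b),b)$}
\begin{tw}\label{tw:self}
Let $T=t_{a_1}^{n_1}\cdots t_{a_r}^{n_r}$ with all $n_i\neq0$, and let $b$ be a one--sided
or two--sided circle meeting $A$. Let $k_1,k_2,\dots$ be the sizes of the families of
discordant segments of $b$. For a run $\varrho$ of $u$ in $G(b,b)$, let $\nu(\varrho)$ be
the number of its edges formed by discordant segments. Then
\[I(T(b),b)=\sum_i|n_i|I(a_i,b)^2-\sum_jk_j^2
+2\sum_\varrho\left\lfloor\frac{\nu(\varrho)}2\right\rfloor.\]
The last sum vanishes if $|n_i|\geq2$ for all $i$, and also if $r=1$. In particular,
\eqref{eq:Stukow} holds for every generic circle $b$.
\end{tw}
\begin{proof}
After reversing the orientations of some of the annuli $S_i$, we may assume that all $n_i$
are positive. Then the discordant segments are the negative ones, and $G(b,b)$ has
$\sum k_j^2$ negative edges.

Interchanging $\beta$ and $\gamma$ changes the signs of $h_L$ and $h_R$, so
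$w(y,x)=-w(x,y)$. In particular $w(x,x)=0$ and $\sum w(v)=0$. If $x\neq y$, choose a triple
over $(x,y)$ such that $\beta$ crosses $\ell$ between $\gamma$ and $g_\ell\gamma$. These
three lifts of $b$ are disjoint, so $h_L,h_R\in\{0,\frac12,1\}$. Hence $|w|\leq1$ and
$u\geq0$, which gives
\[\sum_v|u(v)|=\sum_in_iI(a_i,b)^2.\]
The weights $w(v)+2n_i$ of $G(T^2(b),b)$ are all positive, whereas $G(b,b)$ has vertices of
weight $0$. Therefore $T(b)\not\simeq b$, and by Lemmas \ref{lem:twist} and \ref{lem:runs}
every edge lies on a run of $u$. As $u\geq0$, a run $\varrho$ is a sign change if and only
if $\nu(\varrho)$ is odd. Thus
\[\var(u)=\sum_\varrho\bigl(\nu(\varrho)-2\lfloor\nu(\varrho)/2\rfloor\bigr)
=\sum_jk_j^2-2\sum_\varrho\lfloor\nu(\varrho)/2\rfloor,\]
and the formula follows from \eqref{eq:main} and $J(b,b)=0$.

A vertex $v\in V_i$ has $u(v)=0$ only if $n_i=1$ and $w(v)=-1$. So if all $n_i\geq2$, each
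run is a single edge and the last sum vanishes.

Now let $r=1$ and $m=I(a_1,b)$. Suppose that some run of $u$ contains two negative edges.
An edge joining two vertices with $w=-1$ is a run of $w$. It is a sign change of $w$ by
Lemma \ref{lem:runs}, because different lifts of $b$ are disjoint, and so it is negative.
Hence all edges between the two given ones are negative, and there is a vertex $v=(x,y)$
with $w(v)=-1$ at which two negative edges meet. Since $x\neq y$, we have $m\geq2$. For a
triple over $v$ chosen as above, $\{h_L,h_R\}=\{0,1\}$. This means that on one side of
$\ell$, all lifts of $b$ which cross $\ell$ from $\gamma$ to $\beta$ inclusive leave the
room through the same line, and on the other side the same is true of all lifts from
$\beta$ to $g_\ell\gamma$ inclusive. The sizes of these two sets of lifts add up to $m+2$.
So some family of one--sided segments has more than $m/2$ members, contrary to Lemma
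\ref{lem:one}.
\end{proof}

\begin{ex}\label{ex:torus}
The last term in Theorem \ref{tw:self} cannot be omitted. Let $N=\rr^2/\zz^2$ with
punctures $(\frac14,\frac14)$ and $(\frac34,\frac12)$. Let $a_1,a_2,b$ be the images of the
lines $x=0$, $x=\frac12$ and $y=x/2$, and let $T=t_{a_1}t_{a_2}^{-1}$ with respect to an
orientation of $N$. The four segments of $b$ are discordant and form two families of size
$2$. The graph $G(b,b)$ consists of two cycles of length $4$. On the one which is not the
diagonal, the weights are $1,0,-1,0$, the nonzero ones belonging to $a_1$. Hence $u$
vanishes at exactly one vertex, and $I(T(b),b)=8-8+2=2$.

In our notation, Proposition 2.2 in the arXiv version of \cite{dP} states that on an
orientable surface $I(T(b),b)=\sum|n_i|I(a_i,b)^2-\sum k_j$. This agrees with Theorem
\ref{tw:self} when all $k_j=1$. In the present example it gives $4$, so it needs an
additional hypothesis of this kind.
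\end{ex}

\subsection{The optimal lower bound}
\begin{tw}\label{tw:bound}
Let $a$ be two--sided, $m=I(a,b)\geq1$ and $n\neq0$. Put $\delta=1$ if $m$ is even and $b$
is two--sided, or if $m$ is odd and $b$ is one--sided. Put $\delta=0$ otherwise. Then
\[I(t_a^n(b),b)\geq|n|m^2-\left\lceil\frac{(m-1)^2}{2}\right\rceil-\delta.\]
For every $m\geq1$ and either sidedness of $b$, there is a surface with circles $a,b$ for
which equality holds for all $n\neq0$.
\end{tw}
\begin{proof}
By Theorem \ref{tw:self}, we have to find the maximum of $K=\sum k_j^2$, where
$k_1\geq k_2\geq\cdots$ are the sizes of the families of one--sided segments, followed by
zeros. The number $\sum k_j$ is at most $m$, and it is even exactly when $b$ is two--sided.
So $\sum k_j\leq m-1+\delta$. If $m\leq2$, then all $k_j\leq1$, and this is the required
bound for $K$. If $m\geq3$, Lemmas \ref{lem:one} and \ref{lem:two} also give
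$k_1\leq\lfloor m/2\rfloor$ and $k_1+k_2\leq m-1$. Thus the partial sums of $(k_j)$ are at
most those of the nonincreasing sequence
$(\lfloor m/2\rfloor,\lceil m/2\rceil-1,\delta,0,\dots)$. By convexity of the square,
\[K\leq\lfloor m/2\rfloor^2+(\lceil m/2\rceil-1)^2+\delta
=\lceil(m-1)^2/2\rceil+\delta.\]

To construct the examples, put $s=\lceil m/2\rceil$. Take an annulus with core
$a=\rr/m\zz$, crossed by $m$ arcs at the integer points. To one boundary component attach a
twisted band carrying parallel arcs which join $j$ to $j+s$, for $0\leq j<m-s$. To the
other attach a twisted band carrying parallel arcs which join $j+s$ to $j+1$, for
$0\leq j<s-1$. (A band carrying no arcs is omitted.) We get a single arc which passes
through all the points, in the order $0,s,1,s+1,\dots$. Close it up to a circle $b$ through
a third band. Depending on how this band is twisted, $b$ is one--sided or two--sided, and
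the last segment is one--sided exactly when $\delta=1$.

Let $N$ be the resulting surface with boundary. The circle $b$ is generic because it is
nonseparating. Every component of $N\setminus a$ meets $\partial N$, and every component of
$N\setminus(a\cup b)$ is a rectangle or meets $\partial N$. Hence $I(a,b)=m$ and $a$ is
generic. The first two bands carry $\lfloor m/2\rfloor$ and $\lceil m/2\rceil-1$ parallel
one--sided segments, so $K$ attains the bound.
\end{proof}

\section{An inequality for three circles}
The upper bound for $I(t_a^n(b),c)$ contained in \eqref{eq:FLP} is valid on every surface
(Lemma 2.2 of \cite{EGPS}). The lower bound takes the following form.

\begin{tw}\label{tw:ineq}
Let $a$ be two--sided and $n\neq0$. Unless $b$ and $c$ are both one--sided and
$I(a,b)=I(a,c)=1$, we have
\[I(t_a^n(b),c)+I(b,c)\geq(|n|-1)I(a,b)I(a,c).\]
For every $n\neq0$, equality holds for some two--sided circles $b,c$ which meet $a$.
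\end{tw}
\begin{proof}
By Corollary \ref{wn:ineq}, it suffices to show that $2E\leq I(a,b)I(a,c)$. If
$I(a,b)\geq2$, then by Lemma \ref{lem:one} each of the $I(a,c)$ segments of $c$ is parallel
to at most $I(a,b)/2$ one--sided segments of $b$, and we are done. The case $I(a,c)\geq2$
is symmetric. In the remaining cases one of the circles $b,c$ has no one--sided segment, so
$E=0$. The last statement is proved in Example \ref{ex:klein}.
\end{proof}

The exception is necessary. If $b$ is one--sided, $I(a,b)=1$ and $c=t_a(b)$, then Theorem
\ref{tw:self} gives $I(b,c)=0$ and $I(t_a^n(b),c)=n-2$ for $n\geq2$.

\begin{ex}\label{ex:klein}
To each boundary component of the annulus $(\rr/2\zz)\times[0,1]$ attach a twisted band
joining the points $0$ and $1$. The result is a Klein bottle $N$ with two boundary
components. Let $a$ be the core of the annulus. For $\tau\in\frac12\zz$, let $b_\tau$
consist of the cores of the two bands and of the straight arcs from $(j,0)$ to
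$(j+2\tau,1)$, $j=0,1$. This is a nonseparating two--sided circle with $I(a,b_\tau)=2$.
Orient the annulus so that $t_a(b_\tau)\simeq b_{\tau+1}$.

The graph $G(b_\tau,b_{\tau'})$ has four vertices and two edges, both negative, and
$J(b_\tau,b_{\tau'})=0$. In the universal cover of the annulus, different integer points of
a boundary line lead to different lines, and $g_\ell$ is the shift by $2$. So $h_L$ and
$h_R$ are halves of the differences between the coordinates of the end points of two
lifted arcs, and all four weights equal $\tau-\tau'$. By Theorem \ref{tw:main},
\begin{equation}\label{eq:klein}
I(b_\tau,b_{\tau'})=4|\tau-\tau'|-2\qquad\text{for }\tau\neq\tau'.
\end{equation}
For $n\geq1$, $b=b_{-1/2}$ and $c=b_0$, we obtain $I(b,c)=0$ and $I(t_a^n(b),c)=4(n-1)$.
This is equality in Theorem \ref{tw:ineq}. For $n\leq-1$ take $b=b_{1/2}$.
\end{ex}

\section{Products of two twists}\label{sec:pA}
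Two circles \emph{fill} $N$ if every generic circle has positive intersection number with
at least one of them. As in \cite{EGPS}, a mapping class is \emph{pseudo--Anosov} if none
of its positive powers fixes the isotopy class of a generic circle.

Let $a,b$ be two--sided circles which fill $N$, let $m=I(a,b)$, and let
\[f=t_a^{n_1}t_b^{n_2}\cdots t_a^{n_{2l-1}}t_b^{n_{2l}},\qquad l\geq1,\quad n_i\neq0.\]
If $N$ is orientable and $m\geq3$, then $f$ is pseudo--Anosov by Thurston's theorem
\cite{Th}. On a nonorientable surface, Penner's construction \cite{Pe} applies if the
orientations of the annuli disagree at all points of $a\cap b$ and the exponents are
positive, and \eqref{eq:Ivanov} suffices if $m\geq3$ and all $|n_i|\geq3$. In the next
theorem the orientations of the annuli are arbitrary.

\begin{tw}\label{tw:pA}
Let $a,b,m,f$ be as above.
\begin{enumerate}
\item If $m\geq3$ and $|n_i|\geq2$ for all $i$, then $f$ is pseudo--Anosov.
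\item If $m\geq9$ and a positive power of $f$ fixes a generic circle $c$, then
$I(a,c)\leq2$ and $I(b,c)\leq2$.
\item For every $j\geq2$, the Klein bottle with two boundary components contains a filling
pair with $m=4j-2$ such that, for suitable orientations of the annuli, $t_a^{-1}t_b$ fixes
a generic circle $c$ with $I(a,c)=I(b,c)=2$.
\end{enumerate}
In particular, the number $2$ is best possible both in \textup{(1)} and in \textup{(2)}.
\end{tw}
\begin{proof}
As is usual for such questions (cf \cite{HT}), we follow the intersection numbers along an
orbit. Suppose that a positive power of $f$ fixes $c$. Applying the syllables of $f$ one
after another, we get a periodic sequence of circles $c_i$, $i\in\zz$, such that $c_0=c$
and $c_{i+1}=t_{d_i}^{q_i}(c_i)$. Here $d_i$ is alternately $b$ and $a$, and $q_i$ is one
of the exponents of $f$. Put
\[z_i=I(d_i,c_i)=I(d_i,c_{i+1}),\qquad Z=\max_iz_i.\]
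Both $I(a,c)$ and $I(b,c)$ occur among the $z_i$, so $Z>0$. Since $d_{i+1}=d_{i-1}$,
Corollary \ref{wn:ineq} gives
\begin{equation}\label{eq:rec}
z_{i-1}+z_{i+1}=I(c_i,d_{i+1})+I(c_{i+1},d_{i+1})\geq|q_i|mz_i-2E_i,
\end{equation}
where $E_i$ is the number of pairs of parallel one--sided segments of $c_i$ and $d_{i+1}$
with respect to $d_i$.

(1) By Lemma \ref{lem:one}, $2E_i\leq mz_i$. If $z_i=Z$, then \eqref{eq:rec} gives
$2Z\geq mZ$, a contradiction.

(2) We have to show that $Z\leq2$. Let $k_1\geq k_2\geq\cdots$ be the sizes of the families
$F_1,F_2,\dots$ of one--sided segments of $b$ with respect to $a$, followed by zeros. Put
$\lambda_a=m-k_1-k_2$, and define $\lambda_b$ in the same way with $a$ and $b$
interchanged. By Lemmas \ref{lem:one} and \ref{lem:two}, $\lambda_a,\lambda_b\geq1$.

Suppose that $d_i=a$ and $z_i\geq2$. Let $x_j$ be the number of segments of $c_i$ parallel
to those of $F_j$. Then $\sum x_j\leq z_i$, and Lemma \ref{lem:one} applied to $c_i$ gives
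$x_j\leq z_i/2$. Hence
\[E_i=\sum_jk_jx_j\leq k_3z_i+(k_1-k_3)x_1+(k_2-k_3)x_2\leq\tfrac12(k_1+k_2)z_i,\]
and by \eqref{eq:rec},
\begin{equation}\label{eq:lambda}
z_{i-1}+z_{i+1}\geq\lambda_az_i.
\end{equation}
If $z_i\geq3$, then $x_1+x_2<z_i$ by Lemmas \ref{lem:one} and \ref{lem:two}. So
\eqref{eq:lambda} is strict whenever $z_i\geq3$ and $k_3<k_2$. The symmetric statements
hold for $d_i=b$.

\textsc{Case 1:} \emph{$\lambda_a,\lambda_b\geq2$.} Suppose that $z_i=Z\geq3$, where by
symmetry $d_i=a$. Then $\lambda_a=2$ and equality holds in \eqref{eq:lambda}. But now
$k_2\geq m/2-2>2$, while $k_3\leq m-k_1-k_2=2$. So \eqref{eq:lambda} is strict, a
contradiction.

\textsc{Case 2:} \emph{one of $\lambda_a,\lambda_b$ equals $1$}, say $\lambda_a=1$. Let $X$
and $Y$ be the maxima of $z_i$ over the indices with $d_i=a$ and $d_i=b$ respectively. By
Lemma \ref{lem:two}, at most two segments of $a$ with respect to $b$ are one--sided. So
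$E_i\leq2z_i$ whenever $d_i=b$, and \eqref{eq:rec} gives $2X\geq(m-4)Y\geq5Y$. If $X\geq2$,
then \eqref{eq:lambda} gives $2Y\geq X$. Thus $4X\geq10Y\geq5X$, which is absurd. Therefore
$X\leq1$ and $Y=0$.

(3) We use the notation of Example \ref{ex:klein}. Put $\sigma=t_{b_0}^j$ and
$b=\sigma(a)$, and orient the annulus around $b$ so that $t_b=\sigma t_a\sigma^{-1}$. Both
segments of $a$ with respect to $b_0$ are one--sided, and by Lemma \ref{lem:one} they are
not parallel. So $I(a,b)=4j-2$ by Theorem \ref{tw:self}.

Suppose that a generic circle $c'$ has intersection number zero with $a$ and with $b$.
Theorem \ref{tw:ineq}, applied to the twist about $b_0$, yields
\[0=I(\sigma(a),c')+I(a,c')\geq2(j-1)I(b_0,c').\]
So $c'$ can be made disjoint from $a\cup b_0$. This is impossible, since $N$ is a regular
neighbourhood of $a\cup b_0$. Hence $a$ and $b$ fill $N$.

By \eqref{eq:klein}, $\sigma$ fixes both $c=b_{-1/2}$ and $t_a(c)\simeq b_{1/2}$. Therefore
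$t_b(c)=\sigma t_a\sigma^{-1}(c)\simeq t_a(c)$, and $I(b,c)=I(a,c)=2$.
\end{proof}

\begin{uw}
Up to isotopy, only finitely many circles meet each member of a filling pair at most twice.
So for $m\geq9$, Theorem \ref{tw:pA} reduces the question whether $f$ is pseudo--Anosov to
its action on a finite set of circles which does not depend on $f$. If this set is empty,
then Thurston's conclusion holds for all $f$. We have not decided whether statement (2) is
true for the finitely many configurations with $3\leq m\leq8$.
\end{uw}

\end{document}
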